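\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\ad}{\mathrm{ad}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
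\newtheorem{remark}[theorem]{Remark}

\title[Universality of heat content asymptotics]{Universality of heat content asymptotics, with an exact criterion for arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the first-order small-time asymptotics of the heat content are governed by one-dimensional Brownian motion on every strongly local Dirichlet space with a carr\'e du champ. No doubling, Poincar\'e, curvature or heat kernel assumption is made. For every open set of finite measure, and uniformly over the set of times at which the diffusion is observed, the heat loss is asymptotically at least the perimeter times the heat loss of a half-line. We characterize the sets for which equality holds, and obtain for them the asymptotics of the fractional heat content for all $1\le\alpha\le2$. On any Carnot group, and for each $\alpha\in[1,2]$, we give a capacity condition on an open set of finite perimeter that is necessary and sufficient for the fractional heat loss to be asymptotic to $\mu_\alpha(t)|\partial\Omega|_H$, where $\mu_\alpha$ is the Euclidean rate. In particular, this formula holds under an exterior volume density condition alone.
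\end{abstract}

\maketitle

\section{Introduction and the main results}

Let $\Omega\subset\R^n$ be a bounded open set and $1\le\alpha\le2$. Consider the solution of $\partial_tu+(-\Delta)^{\alpha/2}u=0$ in $\Omega$ that starts from the constant $1$ and is kept equal to zero outside $\Omega$. Its total mass $Q^{(\alpha)}_\Omega(t)$ is the fractional heat content. Let $Y$ be the real L\'evy process with $\E e^{i\xi Y_t}=e^{-t|\xi|^\alpha}$, and put
\[
\mu_\alpha(t)=\begin{cases}
t^{1/\alpha}\,\E[\sup_{s\le1}Y_s]&\text{if }1<\alpha\le2,\\
\frac1\pi t\log(1/t)&\text{if }\alpha=1.
\end{cases}
\]
When $\partial\Omega$ is smooth enough,
\begin{equation}\label{eq:main}
\lim_{t\to0}\frac{|\Omega|-Q^{(\alpha)}_\Omega(t)}{\mu_\alpha(t)}=\Per(\Omega).
\end{equation}
This is due to van den Berg and Davies \cite{BD} for $\alpha=2$ and to Park and Song \cite{PS} for $\alpha<2$. Sarkar \cite{Sarkar} recently proved \eqref{eq:main} for $C^2$ domains without characteristic points in Carnot groups, and obtained the lower bound for all bounded open sets of finite perimeter. He suggested that $\mu_\alpha$ should not depend on the underlying space, and conjectured that his theorem holds on sub-Riemannian manifolds.

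This leads to two questions. On which spaces is $\mu_\alpha$ the correct rate, and for exactly which open sets does \eqref{eq:main} hold? We answer the first on Dirichlet spaces and the second on Carnot groups.

Let $M$ be a locally compact separable metric space with a Radon measure $m$ of full support, and write $|E|=m(E)$. Let $(\cE,\cF)$ be a regular, strongly local Dirichlet form on $L^2(m)$ with a carr\'e du champ, so that $\cE(f)=\int|\nabla f|^2dm$. We denote its generator by $-\cL$ and its diffusion by $X$, and set $\P_m=\int\P_x\,dm(x)$. The diffusion may explode, in which case it is sent to a cemetery point $\dagger\notin M$. The perimeter of a set of finite measure is
\[
\Per(E)=\inf\Big\{\liminf_{j\to\infty}\int|\nabla f_j|\,dm:\ f_j\in\cF,\ f_j\to\one_E\text{ in }L^1(m)\Big\}.
\]
Throughout the paper, $\Omega\subset M$ is open and $0<|\Omega|<\infty$.

An \emph{observation set} is a compact set $R\subset[0,\infty)$ with $0\in R$ and $\max R>0$. Let $W$ be the Brownian motion on $\R$ with generator $d^2/dx^2$, started at $0$, and define
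\[
\Lambda(R)=\P_m\big(X_0\in\Omega,\ X_s\notin\Omega\text{ for some }s\in R\big),
\qquad w(R)=\E\Big[\sup_{s\in R}W_s\Big].
\]
Thus $\Lambda(R)$ is the heat lost by $\Omega$ when its complement is cooled at the times in $R$, and $w(R)$ is the same quantity for a half-line. The fractional heat loss arises when $R$ is the range of a stable subordinator. The two extreme choices of $R$ correspond to the relative and the Dirichlet heat content, whose Euclidean asymptotics are
\begin{align}
\Lambda(\{0,t\})&\sim\Per(\Omega)\sqrt{t/\pi},\label{eq:L}\\
\Lambda([0,t])&\sim2\,\Per(\Omega)\sqrt{t/\pi}.\label{eq:D}
\end{align}
Finally, we define the local average of $\one_\Omega$ and the capacity at time scale $t$ by
\begin{gather*}
u_t(x)=\int_0^\infty e^{-s}\,\P_x(X_{st}\in\Omega)\,ds,\\
\cC_t(K)=\inf\big\{t\cE(f)+\|f\|_2^2:\ f\in\cF,\ f\ge1\text{ a.e. near }K\big\}.
\end{gather*}

\begin{theorem}\label{thm:universal}
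\begin{enumerate}[\rm(a)]
\item For every $0<p<\Per(\Omega)$ there is $t_0>0$ such that $\Lambda(R)\ge p\,w(R)$ for all observation sets $R\subset[0,t_0]$.
\item Assume $0<\Per(\Omega)<\infty$ and fix $\theta\in(\frac12,1)$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\Lambda(R)/w(R)\to\Per(\Omega)$ as $\max R\to0$, uniformly over all observation sets.
\item \eqref{eq:L} and \eqref{eq:D} hold.
\item \eqref{eq:L} holds and $\cC_t(\partial\Omega\cap\{u_t\ge\theta\})=o(\sqrt t)$.
\end{enumerate}
\item Assume $0<\Per(\Omega)<\infty$ and $\Omega=\{\varrho>0\}$, where $(\varrho+r_0)_+\in\cF\cap C_c(M)$ and $|\nabla(\varrho+r_0)_+|\le1$ for some $r_0>0$. Then {\rm(i)--(iii)} hold provided that
\begin{equation}\label{eq:Mink}
\limsup_{r\to0}\frac{m(|\varrho|<r)}{2r}\le\Per(\Omega).
\end{equation}
\end{enumerate}
\end{theorem}

The uniformity in $R$ allows us to treat all subordinators together. Let $S$ be a subordinator independent of $X$ and $W$, and put
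\[
Q^S_\Omega(t)=\P_m\big(X_{S_s}\in\Omega\text{ for all }s\le t\big),\qquad
\mu_S(t)=\E\Big[1\wedge\sup_{s\le t}W_{S_s}\Big].
\]
When $\E e^{-\lambda S_t}=e^{-t\lambda^{\alpha/2}}$, the function $Q^S_\Omega$ is the heat content $Q^{(\alpha)}_\Omega$ of $\cL^{\alpha/2}$.

\begin{theorem}\label{thm:sub}
Assume that $\mu_S(t)/t\to\infty$ as $t\to0$. Then
\[
\liminf_{t\to0}\frac{|\Omega|-Q^S_\Omega(t)}{\mu_S(t)}\ge\Per(\Omega).
\]
Under the equivalent conditions of Theorem~\ref{thm:universal}(b), the limit exists and equals $\Per(\Omega)$. In particular, the lower bound in \eqref{eq:main} always holds, and those conditions imply \eqref{eq:main} for all $1\le\alpha\le2$.
\end{theorem}

Now let $M=\G$ be a Carnot group of homogeneous dimension $Q$, with Haar measure, dilations $\delta_r$ and Carnot--Carath\'eodory balls $B(x,r)$. We take $-\cL$ to be the sum of the squares of an orthonormal left-invariant horizontal frame, without the factor $\frac12$ used in \cite{Sarkar}. Then $\Per(\Omega)$ is the horizontal perimeter $|\partial\Omega|_H$. Consider the Bessel capacity
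\[
\Capa_\alpha(K)=\inf\big\{\|\cL^{\alpha/4}f\|_2^2+\|f\|_2^2:\ f\ge1\text{ a.e. near }K\big\}
\]
and the compact set
\[
K_r=\big\{y\notin\Omega:\ |B(y,r)\cap\Omega|\ge\tfrac34|B(y,r)|\big\}.
\]
It consists of the points of the complement that look like interior points at scale $r$.

\begin{theorem}\label{thm:carnot}
Let $\Omega\subset\G$ be any nonempty open set of finite measure and finite horizontal perimeter, and let $1\le\alpha\le2$. Then \eqref{eq:main} holds if and only if
\begin{equation}\label{eq:cap}
r^{Q-1}\Capa_\alpha(\delta_{1/r}K_r)=
\begin{cases}o(1)&\text{if }1<\alpha\le2,\\ o(\log(1/r))&\text{if }\alpha=1,\end{cases}
\qquad\text{as }r\to0.
\end{equation}
\end{theorem}

We say that $\Omega$ has \emph{exterior density} if there are $c,r_0>0$ such that $|B(y,r)\setminus\Omega|\ge c|B(y,r)|$ for all $y\in\partial\Omega$ and $r<r_0$.

\begin{corollary}\label{cor:ex}
Let $\Omega\ne M$. Formula \eqref{eq:main} holds for all $1\le\alpha\le2$ in each of the following cases.
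\begin{enumerate}[\rm(1)]
\item $M$ is a Carnot group and $\Omega$ has exterior density.
\item $M$ is an $\mathrm{RCD}(K,N)$ space with $N<\infty$ and $\Omega$ has exterior density.
\item $M$ is a connected sub-Riemannian manifold with a smooth measure, and $\Omega$ is relatively compact with boundary Lipschitz in charts.
\end{enumerate}
In {\rm(1)} and {\rm(2)} the perimeter may be infinite. Characteristic points are allowed.
\end{corollary}

\begin{remark}
Neither of \eqref{eq:L} and \eqref{eq:D} implies the other. A planar disc with a radius removed satisfies only \eqref{eq:L}. For this set $K_r$ is a segment, and \eqref{eq:cap} holds for $\alpha=1$ but for no $\alpha>1$. If $m$ is the measure on $\R$ with density $1$ in $\Omega=(0,1)$ and $2$ outside, and $\cE(f)=\int|f'|^2dm$, then only \eqref{eq:D} holds. Note also that $\Capa_{\alpha'}\le2\Capa_\alpha$ for $\alpha'\le\alpha$. Hence, on a Carnot group, \eqref{eq:main} for one $\alpha$ implies \eqref{eq:main} for every $\alpha'\in[1,\alpha]$.
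\end{remark}

For $\alpha=2$ and smooth non-characteristic domains, \eqref{eq:main} is part of the expansions of Tyson and Wang \cite{TW} in the Heisenberg group and of Rizzi and Rossi \cite{RR} on sub-Riemannian manifolds. Caputo and Rossi \cite{CR} treated $\alpha=2$ on $\mathrm{RCD}(K,N)$ spaces under a measured interior geodesic condition. Gordina, Luo, Pinamonti and Sarkar \cite{GLPS} use a volume density condition in their study of subordinated sub-Laplacians; for $1\le\alpha<2$ they refer to \cite{Sarkar}. Formula \eqref{eq:L} goes back to Ledoux \cite{Ledoux}. It was proved for all sets of finite perimeter in $\R^n$ \cite{MPPP}, in Carnot groups of step two \cite{BMP,GT} and in $\mathrm{RCD}(K,N)$ spaces \cite{BPP}. To our knowledge, Theorem~\ref{thm:carnot} is new even in $\R^n$ with $\alpha=2$. We do not study higher-order terms, nor the value of the limit when \eqref{eq:cap} fails.

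The proofs use no boundary charts. The lower bound is a local version of Talenti's comparison principle \cite{Talenti,ALT}, in which lower semicontinuity of the perimeter replaces the isoperimetric inequality. For the upper bound, we view \eqref{eq:L} as the equality case of the Modica--Mortola inequality \cite{MM}. This turns $u_t$ into a coordinate in which $X$ is asymptotically a one-dimensional Brownian motion. On Carnot groups we also need first-order information on small translations of a set of finite perimeter. For this we adapt the use of the adjoint action by Ambrosio, Kleiner and Le Donne \cite{AKL}.

Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:limit} contains the Brownian limit and Section~\ref{sec:lower} the lower bound. Theorems~\ref{thm:universal} and~\ref{thm:sub} are proved in Section~\ref{sec:proof}. Sections~\ref{sec:transl} and~\ref{sec:carnot} deal with Carnot groups and Corollary~\ref{cor:ex}, and the appendix contains some estimates on subordinators.

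\section{Preliminaries}\label{sec:prelim}

From now on we write $\pp=\Per(\Omega)$.

\subsection{Dirichlet spaces}
We use the following standard facts from \cite{FOT} and \cite[Chapter~I]{BH}. The carr\'e du champ obeys the Leibniz rule and the chain rule for Lipschitz functions of one variable. Also, $|\nabla f|=0$ a.e. on each level set of $f\in\cF$. By symmetry,
\begin{equation}\label{eq:substat}
\P_m(X_s\in E)\le|E|\quad\text{for all Borel sets }E\subset M.
\end{equation}
The function $u_t$ is a quasi-continuous version of $(1+t\cL)^{-1}\one_\Omega$. In the definition of $\cC_t(K)$ it is enough that a quasi-continuous version of $f$ be at least $1$ quasi-everywhere on $K$, and
\begin{equation}\label{eq:hit}
\P_m(X_s\in K\text{ for some }s\le t)\le e\,\cC_t(K).
\end{equation}

Let $\cF_\Omega$ consist of the functions in $\cF$ that vanish quasi-everywhere outside $\Omega$. Set
\[
\cJ_t(f)=t\cE(f)+\|f-\one_\Omega\|_2^2.
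\]
The minimizers of $\cJ_t$ on $\cF$ and on $\cF_\Omega$ are given by the resolvents of the free and the killed diffusion. Therefore
\begin{equation}\label{eq:var}
\min_{\cF}\cJ_t=\cJ_t(u_t)=\int_0^\infty e^{-s}\Lambda(\{0,st\})\,ds,\qquad
\min_{\cF_\Omega}\cJ_t=\int_0^\infty e^{-s}\Lambda([0,st])\,ds.
\end{equation}
Both $\Lambda(\{0,t\})=\langle\one_\Omega,(1-e^{-t\cL})\one_\Omega\rangle$ and $\Lambda([0,t])$ are bounded and nondecreasing in $t$. If $0<\pp<\infty$, Karamata's theorem and the monotone density theorem \cite[Section~1.7]{BGT} give
\begin{equation}\label{eq:taub}
\eqref{eq:L}\iff\min_\cF\cJ_t\sim\tfrac12\pp\sqrt t,\qquad\qquad
\eqref{eq:D}\iff\min_{\cF_\Omega}\cJ_t\sim\pp\sqrt t.
\end{equation}

\subsection{Perimeter of level sets}
By its definition, $\Per$ is lower semicontinuous for $L^1$ convergence. If $f\in\cF$ and $0<c<c'$, the truncation $\min\{(f-c)_+/(c'-c),1\}$ tends to $\one_{\{f>c\}}$ in $L^1$ as $c'\downarrow c$. Hence
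\begin{equation}\label{eq:coarea}
\Per(\{f>c\})\le\liminf_{c'\downarrow c}\frac1{c'-c}\int_{\{c<f\le c'\}}|\nabla f|\,dm.
\end{equation}

\begin{lemma}\label{lem:coarea}
Assume $\pp<\infty$. Let $f_t\in\cF$ tend to $\one_\Omega$ in $L^2$ as $t\to0$, and let $0<\epsilon<\frac12$. For small $t$, the image of the measure $|\nabla f_t|\,m$ under $f_t$ dominates $(\pp-\epsilon)\one_{[\epsilon,1-\epsilon]}(c)\,dc$.
\end{lemma}

\begin{proof}
For $c\in[\epsilon,1-\epsilon]$ we have $|\{f_t>c\}\triangle\Omega|\le\epsilon^{-2}\|f_t-\one_\Omega\|_2^2$. So for small $t$ all these level sets have perimeter at least $\pp-\epsilon$. Apply \eqref{eq:coarea} and Lebesgue's differentiation theorem.
\end{proof}

\subsection{Carnot groups}
Let $\mathfrak g$ be the Lie algebra of $\G$ and $V_1$ its first layer. We denote the identity by $0$ and the Carnot--Carath\'eodory distance by $d$, and put $|g|=d(0,g)$. For $g=\exp Z$, the $V_1$-component of $Z$ is written $\bar Z$ or $\bar g$. The map $g\mapsto\bar g$ is a homomorphism with kernel $[\G,\G]$, and $|\bar g|\le|g|$. By \cite[Lemma~1.40]{FS}, every $g\in\G$ can be written as
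\begin{equation}\label{eq:word}
g=\exp v_1\cdots\exp v_n,\qquad v_i\in V_1,\quad\sum_i|v_i|\le C|g|.
\end{equation}
The diffusion started at $x$ is the left translate by $x$ of the one started at $0$. Under $\P_0$, the variable $X_t$ has the law of $\delta_{\sqrt t}X_1$, and $X_1$ has a continuous positive density with Gaussian decay \cite{VSC}. For a unit vector $e\in V_1$, the process $\langle e,\bar X\rangle$ has the law of $W$.

The horizontal perimeter $|\partial\Omega|_H$ is the total variation of the distributional horizontal gradient of $\one_\Omega$. It is positive, and $|\partial\Omega|_H\le\pp$ because the total variation is lower semicontinuous. When it is finite, we write this gradient as $-\nu\sigma$, where $\sigma$ is a measure of mass $|\partial\Omega|_H$ and $\nu$ takes values in the unit sphere of $V_1$. Right translations preserve the Haar measure, so for $v\in V_1$ and bounded Borel $\psi$,
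\begin{equation}\label{eq:flow}
\int\psi(x)\big(\one_\Omega(x)-\one_\Omega(x\exp v)\big)dx
=\int_0^1\!\!\int\psi(y\exp(-sv))\langle\nu(y),v\rangle\,d\sigma(y)\,ds.
\end{equation}
Together with \eqref{eq:word}, this gives
\begin{equation}\label{eq:lip}
\int|\one_\Omega(xg)-\one_\Omega(xh)|\,dx\le C\,d(g,h)\,|\partial\Omega|_H.
\end{equation}

\section{Asymptotics of the diffusion near the boundary}\label{sec:limit}

In this section $M$ is general, $0<\pp<\infty$, and \eqref{eq:L} is assumed. Let $\omega(c)=\min\{c,1-c\}$ and
\[
U(x)=\tfrac12e^{x}\quad(x\le0),\qquad U(x)=1-\tfrac12e^{-x}\quad(x>0).
\]
Then $U'=\omega(U)$ and $U''=U-\one_{(0,\infty)}$. For a half-line, $u_t(x)=U(x/\sqrt t)$. This suggests the coordinate
\[
\phi_t=U^{-1}(u_t):M\to[-\infty,\infty],\qquad\phi_t(\dagger)=-\infty.
\]
Compactly supported functions on $\R$ are extended by zero to $\pm\infty$.

\begin{lemma}\label{lem:equi}
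As $t\to0$,
\begin{equation}\label{eq:equi}
\int\big(\sqrt t|\nabla u_t|-\omega(u_t)\big)^2dm=o(\sqrt t),\qquad
|\Omega\triangle\{\phi_t>0\}|=o(\sqrt t).
\end{equation}
The image of $t^{-1/2}\omega(u_t)^2m$ under $u_t$ converges in total variation to $\pp\,\omega(c)\,dc$ on $(0,1)$. Consequently, the image of $t^{-1/2}m$ under $\phi_t$ converges to $\pp\,dx$ in total variation on compact subsets of $\R$.
\end{lemma}

\begin{proof}
Write $u=u_t$, and let $\pi_t$ be the image of $|\nabla u|\,m$ under $u$. Completing the square,
\[
\frac{\cJ_t(u)}{\sqrt t}=\frac1{\sqrt t}\int\big(\sqrt t|\nabla u|-\omega(u)\big)^2dm
+\frac1{\sqrt t}\int_{\Omega\triangle\{u>1/2\}}|2u-1|\,dm+2\int\omega\,d\pi_t.
\]
By \eqref{eq:taub}, the left side tends to $\frac12\pp=2\pp\int_0^1\omega\,dc$. By Lemma~\ref{lem:coarea}, the last term alone has lower limit at least $\frac12\pp$. So the first two terms tend to zero, and the mass of $\omega\pi_t$ tends to that of $\pp\,\omega\,dc$. Using Lemma~\ref{lem:coarea} again, $\omega\pi_t\to\pp\,\omega\,dc$ in total variation.

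Since $\|\omega(u)\|_2^2\le\cJ_t(u)=O(\sqrt t)$, the Cauchy--Schwarz inequality shows that $t^{-1/2}\omega(u)^2-\omega(u)|\nabla u|\to0$ in $L^1$. This proves the first statement on image measures. The second follows from the substitution $c=U(x)$, $dc=\omega(c)\,dx$.

Finally, $|2u-1|\ge1-e^{-\epsilon}$ on $\{|\phi_t|\ge\epsilon\}$, while $t^{-1/2}m(|\phi_t|<\epsilon)\to2\pp\epsilon$. As $\epsilon$ is arbitrary, the vanishing of the second term above gives the second half of \eqref{eq:equi}.
\end{proof}

Fix $0=s_0<s_1<\dots<s_n$. Let $\Theta_t$ be the image of $t^{-1/2}\P_m$ under $(\phi_t(X_{ts_j}))_{0\le j\le n}$, and let
\[
\Theta(A)=\pp\int_\R\P\big((x+W_{s_j})_{0\le j\le n}\in A\big)\,dx.
\]

\begin{proposition}\label{prop:fdd}
Let $A\subset[-\infty,\infty]^{n+1}$ be a finite union of products of intervals. If $A\subset\{\max_jy_j\ge-b,\ \min_jy_j\le b\}$ for some $b>0$, then $\Theta_t(A)\to\Theta(A)$.
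\end{proposition}

\begin{proof}
\emph{Step 1: the generator.} Let $h\in C_c^\infty(\R)$, $F=h\circ U^{-1}$ and $u=u_t$. The function $F$ has compact support in $(0,1)$ and $F'$ is Lipschitz. We let $F''$ denote the left derivative of $F'$. Since $t\cL u=\one_\Omega-u$, the Leibniz and chain rules give, for $v\in\cF\cap L^\infty$,
\[
t\cE(h(\phi_t),v)=\int v\,\big[F'(u)(\one_\Omega-u)-F''(u)\,t|\nabla u|^2\big]dm.
\]
On the other hand, differentiating $h=F\circ U$ twice,
\[
-h''(\phi_t)=F'(u)(\one_{\{\phi_t>0\}}-u)-F''(u)\,\omega(u)^2.
\]
By \eqref{eq:equi} and the Cauchy--Schwarz inequality, $\|t|\nabla u|^2-\omega(u)^2\|_1=o(\sqrt t)$. Hence
\begin{equation}\label{eq:gen}
\Big|t\cE(h(\phi_t),v)+\int h''(\phi_t)\,v\,dm\Big|\le o(\sqrt t)\,\|h\|_{C^2}\|v\|_\infty,
\end{equation}
uniformly over all $h$ supported in a fixed compact set.

\emph{Step 2: the semigroup.} Let $\zeta_L$ be a smooth cutoff, equal to $1$ on $[-L,L]\supset\operatorname{supp}h$ and supported in $[-L-1,L+1]$, with $C^2$ norm independent of $L$. Put $h_r(x)=\zeta_L(x)\,\E h(x+W_r)$. For $v\in L^2\cap L^\infty$, differentiate $\langle h_r(\phi_t),e^{-(s-r)t\cL}v\rangle$ with respect to $r\in(0,s)$. Using \eqref{eq:gen} and Lemma~\ref{lem:equi}, and taking the supremum over $\|v\|_\infty\le1$, we obtain
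\[
\limsup_{t\to0}\frac1{\sqrt t}\big\|e^{-st\cL}h(\phi_t)-h_s(\phi_t)\big\|_1
\le\pp\int_0^s\|(\partial_r-\partial_x^2)h_r\|_{L^1(\R)}\,dr.
\]
The right side tends to zero as $L\to\infty$.

Now integrate a product $\prod_jh^{(j)}(y_j)$ of functions in $C_c^\infty(\R)$ against $\Theta_t$. By the Markov property, \eqref{eq:substat} and the last estimate, the final factor can be replaced by $h^{(n)}_{s_n-s_{n-1}}(y_{n-1})$, with an error that vanishes as $t\to0$ and then $L\to\infty$. The case $n=0$ is Lemma~\ref{lem:equi}. By induction on $n$, $\Theta_t\to\Theta$ vaguely on $\R^{n+1}$.

\emph{Step 3: no mass escapes.} The set $A$ is covered by finitely many sets $D$ of the form $\{|y_i|\le b\}$ or $\{y_i>0\ge y_j\}$. Each of them satisfies
\begin{equation}\label{eq:tight}
\limsup_{t\to0}\Theta_t(D)\le\Theta(D)<\infty.
\end{equation}
For the first type, this follows from \eqref{eq:substat} and Lemma~\ref{lem:equi}. For the second, symmetry and \eqref{eq:substat} give
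\[
\P_m(X_{ts_i}\in\Omega,\ X_{ts_j}\notin\Omega)\le\Lambda(\{0,t|s_i-s_j|\}).
\]
Since $\Theta(D)=\pp\sqrt{|s_i-s_j|/\pi}$, inequality \eqref{eq:tight} follows from \eqref{eq:equi} and \eqref{eq:L}.

The measure $\Theta$ is absolutely continuous. So Step 2 gives convergence of the masses of $A\cap[-L,L]^{n+1}$ and $D\cap[-L,L]^{n+1}$. By \eqref{eq:tight}, $\limsup_{t\to0}\Theta_t(D\setminus[-L,L]^{n+1})$ tends to zero as $L\to\infty$. The proposition follows.
\end{proof}

By \eqref{eq:equi} and \eqref{eq:substat}, we may exchange $\Omega$ and $\{\phi_t>0\}$ at finitely many times. Thus, for every finite observation set $R$, every $\eta\ge0$ and every $s>0$,
\begin{align}
t^{-1/2}\Lambda(tR)&\to\pp\,w(R),\label{eq:f1}\\
t^{-1/2}\,\P_m\Big(X_0\in\Omega,\ \min_{r\in R}\phi_t(X_{tr})\le\eta\Big)&\to\pp\,(w(R)+\eta),\label{eq:f2}\\
t^{-1/2}\,\P_m\big(X_0\in\Omega,\ \phi_t(X_0)>\eta,\ X_{ts}\notin\Omega\big)&\to\pp\,\E(W_s-\eta)_+.\label{eq:f3}
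\end{align}

\section{Proof of the lower bound}\label{sec:lower}

Here $M$ and $\Omega$ are arbitrary, and $\pp$ may be infinite. Let $V=|\Omega|$ and $p<q<\pp$. By lower semicontinuity, there is $a\in(0,V)$ such that
\begin{equation}\label{eq:lsc}
\Per(E)\ge q\quad\text{whenever }|E\triangle\Omega|\le5a.
\end{equation}
Put $L=a/q$. For $0\le f\le1$ with $\int f\,dm\le V$, let $f^*$ be its decreasing rearrangement, and set
\begin{gather*}
k_f(s)=\int_0^sf^*=\sup\Big\{\int fh\,dm:\ 0\le h\le1,\ \int h\,dm\le s\Big\},\\
\ell_f(x)=\frac{V-k_f(V+qx)}q\ge0,\qquad|x|\le L.
\end{gather*}
Directly from the definition,
\begin{equation}\label{eq:kill}
\ell_{\one_\Omega}(x)=(-x)_+,\qquad\ell_{\one_\Omega f}(x)\ge\ell_f(x\wedge0).
\end{equation}

\begin{lemma}\label{lem:talenti}
Let $f$ be as above. If $\|f-\one_\Omega\|_1\le a/2$ and $\Lambda(\{0,t\})\le a/4$, then for $|x|<L$,
\[
\ell_{e^{-t\cL}f}(x)\ge\E\Big[\ell_f(x+W_t);\ \sup_{s\le t}|x+W_s|<L\Big].
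\]
\end{lemma}

\begin{proof}
Let $\lambda=n/t$ and $G=\lambda(\lambda+\cL)^{-1}$. Fix $1\le i\le n$, and put $g=G^{i-1}f$ and $u=Gg$. The operator $G$ is symmetric and sub-Markovian, so $k_u\le k_g$. Since $(1+z/\lambda)^{-i}\ge e^{-tz}$ for $z\ge0$, we also have
\[
\|u-\one_\Omega\|_1\le\|f-\one_\Omega\|_1+2\langle\one_\Omega,\one_\Omega-G^i\one_\Omega\rangle
\le a/2+2\Lambda(\{0,t\})\le a.
\]
Let $v(c)=m(u>c)$, and suppose that $0<c<1$ and $|v(c)-V|\le a$. If $c\le\frac12$, then $|\Omega\setminus\{u>c\}|\le2a$. If $c\ge\frac12$, then $|\{u>c\}\setminus\Omega|\le2a$. In both cases the other difference has measure at most $3a$. So $\Per(\{u>c\})\ge q$ by \eqref{eq:lsc}.

Test the equation $\cL u=\lambda(g-u)$ with the truncation used in \eqref{eq:coarea}. This gives
\[
\lim_{c'\downarrow c}\frac1{c'-c}\int_{\{c<u\le c'\}}|\nabla u|^2dm
=\lambda\int_{\{u>c\}}(g-u)\,dm\le\lambda(k_g-k_u)(v(c)).
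\]
If $v$ is differentiable at $c$, then \eqref{eq:coarea} and the Cauchy--Schwarz inequality yield
\[
q^2\le-v'(c)\,\lambda(k_g-k_u)(v(c)).
\]
Let $V-a\le s<s'\le V+a$. For $u^*(s')<c<u^*(s)$ we have $s<v(c)\le s'$. Integrating over these $c$ and using the monotonicity of $v$, we get
\[
q^2\big(u^*(s)-u^*(s')\big)\le\lambda\int_s^{s'}(k_g-k_u).
\]
In other words, $\lambda\ell_u-\ell_u''\ge\lambda\ell_g$ in the sense of distributions on $(-L,L)$.

Let $\Delta_D$ be the Dirichlet Laplacian of $(-L,L)$. As $\ell_u(\pm L)\ge0$, the maximum principle gives $\ell_u\ge\lambda(\lambda-\Delta_D)^{-1}\ell_g$. Iterating over $i$, we obtain $\ell_{G^nf}\ge(1-\frac tn\Delta_D)^{-n}\ell_f$. Let $n\to\infty$. Then $G^nf\to e^{-t\cL}f$ in $L^2$, and the bound $|k_{f_1}(s)-k_{f_2}(s)|\le\sqrt s\,\|f_1-f_2\|_2$ allows us to pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}(a)]
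It suffices to treat finite sets $R=\{0=s_0<\dots<s_n=T\}$, because $\Lambda$ is monotone and $w(R)$ is the supremum of $w$ over the finite subsets of $R$. Take $t_0$ so small that $\Lambda(\{0,t_0\})\le a/4$ and $p\,w([0,t_0])\le a/2$. We may assume $\Lambda(R)\le a/2$, since otherwise there is nothing to prove.

Define $f_n=\one_\Omega$ and $f_{j-1}=\one_\Omega\,e^{-(s_j-s_{j-1})\cL}f_j$. Then $\|f_j-\one_\Omega\|_1\le\Lambda(R)$ for all $j$, and $q\,\ell_{f_0}(0)=\Lambda(R)$. Apply \eqref{eq:kill} and Lemma~\ref{lem:talenti} alternately, starting from $x=0$. The resulting one-dimensional path follows the increments of $W$, and at each time $s_j$ it is reset to $0$ if it is positive. At time $s\in(s_{j-1},s_j]$, before any reset at that time, its position is $W_s-\max_{i<j}W_{s_i}$. It therefore stays in $(-L,L)$ if the oscillation $O_T$ of $W$ on $[0,T]$ is less than $L$. Thus
\[
\frac{\Lambda(R)}q\ge\E\Big[\max_jW_{s_j}-W_T;\ O_T<L\Big]\ge w(R)-\frac{\E O_T^2}L=w(R)-\frac{CT}L.
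\]
Since $w(R)\ge\E(W_T)_+=\sqrt{T/\pi}$ and $q>p$, the claim follows after decreasing $t_0$.
\end{proof}

\section{Proof of Theorems~\ref{thm:universal} and~\ref{thm:sub}}\label{sec:proof}

We write $\Gamma_n=\{0,\frac1n,\dots,1\}$.

\begin{proof}[Proof of Theorem~\ref{thm:universal}(b)]
The implication (i)$\Rightarrow$(ii) is immediate.

(ii)$\Rightarrow$(i). Fix integers $N$ and $n$, and let $\max R=t$. Divide $[0,t]$ into $N$ closed intervals of equal length, and place $n+1$ equally spaced points in each, endpoints included. Let $F$ be the set of the points placed in those intervals that meet $R$.

A path counted by $\Lambda(R)$ but not by $\Lambda(F)$ leaves $\Omega$ during one of the intervals, although it is in $\Omega$ at all $n+1$ points of that interval. By the Markov property and \eqref{eq:substat},
\[
\Lambda(R)\le\Lambda(F)+N\big[\Lambda([0,t/N])-\Lambda(\tfrac tN\Gamma_n)\big].
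\]
There are only finitely many possibilities for $t^{-1}F$, so \eqref{eq:f1} applies uniformly in $R$. Moreover $w(F)\le w(R)+\epsilon_N\sqrt t$, where
\[
\epsilon_N=\E\sup\{|W_s-W_{s'}|:\ s,s'\le1,\ |s-s'|\le1/N\}\to0.
\]
Using \eqref{eq:D}, we find
\[
\limsup_{t\to0}\sup_{\max R=t}\frac{\Lambda(R)-\pp\,w(R)}{\sqrt t}
\le\pp\,\epsilon_N+\pp\sqrt N\big(w([0,1])-w(\Gamma_n)\big).
\]
Let $n\to\infty$ and then $N\to\infty$. Since $w(R)\ge\sqrt{t/\pi}$, this and part (a) give (i).

(ii)$\Rightarrow$(iii). Let $v_t$ minimize $\cJ_t$ on $\cF_\Omega$, and put $z_t=(2u_t-1)_+$. By \eqref{eq:taub}, $\cJ_t(v_t)\sim\pp\sqrt t$. By Lemma~\ref{lem:equi},
\[
\cJ_t(z_t)=8\int_{\{u_t>1/2\}}\omega(u_t)^2dm+o(\sqrt t)\sim\pp\sqrt t.
\]
The function $f_t=\frac12(v_t+z_t)$ takes values in $[0,1]$ and tends to $\one_\Omega$ in $L^2$. By \eqref{eq:equi}, $|\{f_t>0\}\setminus\Omega|=o(\sqrt t)$. So Lemma~\ref{lem:coarea} gives
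\[
\cJ_t(f_t)\ge2\sqrt t\int(1-f_t)|\nabla f_t|\,dm-o(\sqrt t)\ge(\pp-o(1))\sqrt t.
\]
By the parallelogram identity,
\[
t\cE(z_t-v_t)+\|z_t-v_t\|_2^2=2\cJ_t(z_t)+2\cJ_t(v_t)-4\cJ_t(f_t)=o(\sqrt t).
\]
Since $z_t-v_t\ge2\theta-1$ quasi-everywhere on $\partial\Omega\cap\{u_t\ge\theta\}$, condition (iii) follows.

(iii)$\Rightarrow$(ii). Fix $\eta>0$ and $N$. Let $h=t/N$, let $\tau$ be the exit time of $X$ from $\Omega$, and set $u_h(\dagger)=0$. If $X_0\in\Omega$ and $\tau\le t$, then one of the following events occurs.
\begin{enumerate}[(1)]
\item $X_0\in\Omega$ and $\phi_t(X_{jh})\le\eta$ for some $j\le N$.
\item $X$ hits $\partial\Omega\cap\{u_h\ge\theta\}$ by time $t$.
\item For some $j<N$ we have $jh<\tau\le(j+1)h$, $\phi_t(X_{jh})>\eta$ and $u_h(X_\tau)<\theta$.
\end{enumerate}
The first event is controlled by \eqref{eq:f2}. The second has measure $o(\sqrt t)$, by \eqref{eq:substat}, \eqref{eq:hit} and (iii). For the third, the strong Markov property gives
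\[
1-u_h(x)\ge e^{-1}(1-\theta)\,\P_x(\tau\le h,\ u_h(X_\tau)<\theta),\qquad x\in\Omega.
\]
So the third event has measure at most $\frac{eN}{1-\theta}\int_{\Omega\cap\{\phi_t>\eta\}}(1-u_h)\,dm$. We have $\Lambda(\{0,s\})\le C\sqrt s$ for all $s>0$. Hence \eqref{eq:f3} and dominated convergence give
\[
\frac1{\sqrt t}\int_{\Omega\cap\{\phi_t>\eta\}}(1-u_h)\,dm\to
\pp\int_0^\infty e^{-s}\,\E(W_{s/N}-\eta)_+\,ds=\frac{\pp}{2\sqrt N}e^{-\eta\sqrt N}.
\]
Altogether,
\[
\limsup_{t\to0}\frac{\Lambda([0,t])}{\sqrt t}\le\pp\Big(\frac2{\sqrt\pi}+\eta+\frac{e\sqrt N}{2(1-\theta)}e^{-\eta\sqrt N}\Big).
\]
Let $N\to\infty$ and then $\eta\to0$. Together with part (a), this proves \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}(c)]
By \eqref{eq:Mink}, $m(\varrho=0)=0$. So both $\min\{\varrho_+/r,1\}$ and $\min\{(\varrho+r)_+/r,1\}$ tend to $\one_\Omega$ in $L^1$ as $r\to0$. It follows that $m(0<\varrho<r)$ and $m(-r<\varrho<0)$ are each at least $(\pp-o(1))r$. By \eqref{eq:Mink}, both are asymptotic to $\pp r$.

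Consider the functions
\[
f=(1-e^{-\varrho/\sqrt t})_+\in\cF_\Omega,\qquad
g=\big(U(\varrho/\sqrt t)-U(-r_0/\sqrt t)\big)_+\in\cF.
\]
They satisfy
\begin{align*}
\cJ_t(f)&\le2\int_\Omega e^{-2\varrho/\sqrt t}dm\sim\pp\sqrt t,\\
\cJ_t(g)&\le\frac12\int_{\{\varrho>-r_0\}}e^{-2|\varrho|/\sqrt t}dm+O(e^{-r_0/\sqrt t})\sim\frac12\pp\sqrt t.
\end{align*}
Part (a) and \eqref{eq:var} give the matching lower bounds for the two minima. Now (ii) follows from \eqref{eq:taub}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Let $R_t$ be the closure of $\{S_s:s\le t\}$, and condition on $S$. The conditional heat loss is at most $\Lambda(R_t)$. It is at least $\Lambda(F)$ for every finite subset $F$ of $\{S_s:s\le t\}$ containing $0$, and the supremum of $w(F)$ over these subsets is $w(R_t)$. By Lemma~\ref{lem:app},
\[
\E[w(R_t);\ S_t\le t_0]=\mu_S(t)+O(t),\qquad\P(S_t>t_0)=O(t)
\]
for each $t_0>0$. So Theorem~\ref{thm:universal}(a) gives $|\Omega|-Q^S_\Omega(t)\ge p\,\mu_S(t)-O(t)$ for every $p<\pp$. Since $\Lambda\le|\Omega|$, condition (i) gives $|\Omega|-Q^S_\Omega(t)\le p'\mu_S(t)+O(t)$ for every $p'>\pp$. In the stable case $\mu_S\sim\mu_\alpha$, again by Lemma~\ref{lem:app}.
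\end{proof}

\section{Small translations in Carnot groups}\label{sec:transl}

Let $\Omega\subset\G$ have finite horizontal perimeter. For $\mathbf g=(g_1,\dots,g_k)$ and $\mathbf h=(h_1,\dots,h_l)$, define
\begin{align*}
\cA(\mathbf g;\mathbf h)&=\{x:\ xg_i\in\Omega\text{ for all }i,\ xh_j\notin\Omega\text{ for some }j\},\\
\Psi_{\mathbf g,\mathbf h}(e)&=\Big(\max_j\langle e,\bar h_j\rangle-\max_i\langle e,\bar g_i\rangle\Big)_+,\qquad e\in V_1.
\end{align*}
The following estimate plays the role that the Taylor formula has in \cite{Sarkar}.

\begin{proposition}\label{prop:transl}
For all $k,l$ there is a nondecreasing function $\varpi$ with $\varpi(0+)=0$ such that
\[
|\cA(\mathbf g;\mathbf h)|\le\int\Psi_{\mathbf g,\mathbf h}(\nu)\,d\sigma+\rho\,\varpi(\rho)
\qquad\text{whenever all }|g_i|,|h_j|\le\rho.
\]
\end{proposition}

We first prove an algebraic lemma, modelled on an argument in \cite{AKL}.

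\begin{lemma}\label{lem:wedge}
Let $e\in V_1$ be a unit vector and let $\Phi:\G\to[0,\infty)$ be continuous. Suppose that for all $g,h\in\G$ and $v\in V_1$,
\[
\Phi(gh)\le\Phi(g)+\Phi(h),\qquad\Phi(\exp v)\le\langle e,v\rangle_+,\qquad\Phi(g)-\Phi(g^{-1})=\langle e,\bar g\rangle.
\]
Then $\Phi=0$ on $[\G,\G]$.
\end{lemma}

\begin{proof}
The zero set of $\Phi$ is a closed semigroup. By the Lie product formula,
\[
\mathfrak w=\{Z\in\mathfrak g:\ \Phi(\exp sZ)=0\text{ for all }s\ge0\}
\]
is a closed convex cone. It contains the half-space $\{v\in V_1:\langle e,v\rangle\le0\}$. By the third hypothesis, the linear space $\mathfrak h=\mathfrak w\cap(-\mathfrak w)$ consists of those $Z\in\mathfrak w$ with $\langle e,\bar Z\rangle=0$.

Let $H\in\mathfrak h$ and $Z\in\mathfrak w$. Conjugating by $\exp sH$ shows that the finite sum $\sum_js^j\ad_H^jZ/j!$ lies in $\mathfrak w$ for all $s$. Suppose that $\ad_H^jZ\notin\mathfrak h$ for some $j\ge1$, and take the largest such $j$. Subtract the terms of higher order, which lie in $\mathfrak h$, divide by $s^j$, and let $s\to\infty$. We obtain $\ad_H^jZ\in\mathfrak w$. This element has no $V_1$-component, so it belongs to $\mathfrak h$, a contradiction.

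Thus $[\mathfrak h,\mathfrak w]\subset\mathfrak h$, and in particular $[\mathfrak h,V_1]\subset\mathfrak h$. Since $V_1$ generates $\mathfrak g$, the space $\mathfrak h$ is an ideal. It contains $V_1\cap e^\perp$, so $\mathfrak g/\mathfrak h$ is generated by one element. Hence $[\mathfrak g,\mathfrak g]\subset\mathfrak h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transl}]
By a \emph{weight} we mean a bounded, nonnegative function on $\G$ that is uniformly continuous for $d$. For every $\kappa>0$ there are finitely many weights $\varphi_n$ and unit vectors $e_n\in V_1$ such that
\begin{equation}\label{eq:partition}
\sum_n\varphi_n=1,\qquad\sum_n\int\varphi_n|\nu-e_n|\,d\sigma\le\kappa.
\end{equation}
To see this, approximate $\nu$ in $L^1(\sigma)$ by a continuous, compactly supported map into the unit ball of $V_1$. Compose it with a fine continuous partition of unity on that ball, and let $e_n$ be a unit vector nearest to the support of the $n$th function of the partition.

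\emph{Step 1.} For a weight $\varphi$, define
\[
\Phi_\varphi(g)=\limsup_{r\to0}\frac1r\int\varphi(x)\big(\one_\Omega(x)-\one_\Omega(x\delta_rg)\big)_+dx.
\]
By \eqref{eq:lip} and uniform continuity, replacing $\varphi(x)$ by $\varphi(x\delta_rh)$ changes the integral by $o(r)$. Together with right invariance of the Haar measure, this shows that $\Phi_\varphi(gh)\le\Phi_\varphi(g)+\Phi_\varphi(h)$.

Apply \eqref{eq:flow} to $rv$, with $\psi(x)=\varphi(x)(\one_\Omega(x)-\one_\Omega(x\exp rv))_+$, and then use \eqref{eq:word}. We get
\begin{equation}\label{eq:Phi}
\Phi_\varphi(\exp v)\le\int\varphi\langle\nu,v\rangle_+d\sigma,\qquad
\Phi_\varphi(g)\le C|g|\int\varphi\,d\sigma.
\end{equation}
The quotients that define $\Phi_\varphi(g)$ and $\Phi_\varphi(g^{-1})$ differ by
\[
\frac1r\int\varphi(x)\big(\one_\Omega(x)-\one_\Omega(x\delta_rg)\big)dx+o(1).
\]
Telescoping along \eqref{eq:word} and using \eqref{eq:flow}, we see that this converges to $\int\varphi\langle\nu,\bar g\rangle d\sigma$. Therefore
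\begin{equation}\label{eq:anti}
\Phi_\varphi(g)-\Phi_\varphi(g^{-1})=\int\varphi\langle\nu,\bar g\rangle\,d\sigma.
\end{equation}

\emph{Step 2.} Fix $\gamma\in[\G,\G]$ and $\epsilon>0$. We claim that there is a constant $C_\epsilon$ such that
\begin{equation}\label{eq:quant}
\Phi_\varphi(\gamma)\le\epsilon\int\varphi\,d\sigma+C_\epsilon\int\varphi|\nu-e|\,d\sigma
\end{equation}
for all weights $\varphi$ and unit vectors $e$. If not, by \eqref{eq:Phi} there are weights $\psi_j$ and unit vectors $e_j\to e$ with
\[
\int\psi_j\,d\sigma=1,\qquad\int\psi_j|\nu-e_j|\,d\sigma\to0,\qquad\Phi_{\psi_j}(\gamma)\ge\epsilon.
\]
By subadditivity and \eqref{eq:Phi}, the functions $\Phi_{\psi_j}$ are uniformly Lipschitz and vanish at $0$. A subsequence converges locally uniformly. By \eqref{eq:Phi} and \eqref{eq:anti}, its limit satisfies the hypotheses of Lemma~\ref{lem:wedge}. But it does not vanish at $\gamma$. This contradiction proves \eqref{eq:quant}.

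Sum \eqref{eq:quant} over the partition \eqref{eq:partition}, and let $\kappa\to0$ and then $\epsilon\to0$. We find $\Phi_1(\gamma)=0$. Hence $\Phi_\varphi(\gamma)=0$ for every weight $\varphi$. For any $g,h$ we have $g^{-1}h\in\exp(\bar h-\bar g)[\G,\G]$. So subadditivity and \eqref{eq:Phi} give
\begin{equation}\label{eq:two}
\limsup_{r\to0}\frac1r\int_{\cA(\delta_rg;\delta_rh)}\varphi\,dx=\Phi_\varphi(g^{-1}h)\le\int\varphi\langle\nu,\bar h-\bar g\rangle_+d\sigma.
\end{equation}

\emph{Step 3.} Fix $\mathbf g$, $\mathbf h$ and a pair $(\varphi_n,e_n)$ from \eqref{eq:partition}. Let $g_*$ maximize $\langle e_n,\bar g_i\rangle$ and let $h_*$ maximize $\langle e_n,\bar h_j\rangle$. Distinguishing whether or not $x\delta_rh_*\in\Omega$, we have
\[
\cA(\delta_r\mathbf g;\delta_r\mathbf h)\subset\cA(\delta_rg_*;\delta_rh_*)\cup\bigcup_j\cA(\delta_rh_*;\delta_rh_j).
\]
Apply \eqref{eq:two} with $\varphi_n$ to each set on the right. The function
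\[
\langle\nu,\bar h_*-\bar g_*\rangle_++\sum_j\langle\nu,\bar h_j-\bar h_*\rangle_+
\]
agrees with $\Psi_{\mathbf g,\mathbf h}(\nu)$ at $\nu=e_n$. So it is at most $\Psi_{\mathbf g,\mathbf h}(\nu)+C|\nu-e_n|$, with $C$ independent of $n$. Summing over $n$ and letting $\kappa\to0$,
\[
\limsup_{r\to0}r^{-1}|\cA(\delta_r\mathbf g;\delta_r\mathbf h)|\le\int\Psi_{\mathbf g,\mathbf h}(\nu)\,d\sigma.
\]
By \eqref{eq:lip}, the quotient on the left is Lipschitz in $(\mathbf g,\mathbf h)$, uniformly in $r$. The right side is Lipschitz as well. The inequality therefore holds uniformly on the compact set $\{|g_i|,|h_j|\le1\}$. Taking $r=\rho$ proves the proposition.
\end{proof}

We record two consequences. First, $\Lambda(\{0,t\})=\E_0|\cA(0;\delta_{\sqrt t}X_1)|$. By Proposition~\ref{prop:transl}, \eqref{eq:lip} and Fatou's lemma,
\[
\limsup_{t\to0}t^{-1/2}\Lambda(\{0,t\})\le\int\E_0\langle\nu,\bar X_1\rangle_+\,d\sigma=|\partial\Omega|_H/\sqrt\pi.
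\]
Since $|\partial\Omega|_H\le\pp$, Theorem~\ref{thm:universal}(a) shows that
\begin{equation}\label{eq:LCarnot}
\pp=|\partial\Omega|_H\quad\text{and \eqref{eq:L} holds.}
\end{equation}

Second, let $A_r(y)=|B(y,r)\cap\Omega|/|B(y,r)|$. Inversion preserves $B(0,r)$ and the Haar measure. So if $A_r(y)\ge\frac23$, then both $yg$ and $yg^{-1}$ lie in $\Omega$ for at least a third of the points $g\in B(0,r)$. Since $\Psi_{(g,g^{-1}),0}=0$, we get
\begin{equation}\label{eq:small}
|\{y\notin\Omega:A_r(y)\ge\tfrac23\}|\le3\sup_{|g|\le r}|\cA(g,g^{-1};0)|=o(r).
\end{equation}

\section{Proof of Theorem~\ref{thm:carnot} and Corollary~\ref{cor:ex}}\label{sec:carnot}

Let $Z_t=X_{S_t}$ be the process generated by $-\cL^{\alpha/2}$. Let $\tau$ be its exit time from $\Omega$, and $H_K$ its entry time into a compact set $K$. The process is conservative, so $\Capa_\alpha(K)=\E_m[e^{-H_K}]$; see \cite[Sections~2.2 and~4.2]{FOT}. The function $t\mapsto\P_m(H_K\le t)$ is nondecreasing and subadditive. Hence $\Capa_\alpha(K)$ is comparable to $\P_m(H_K\le1)$, with absolute constants. By scaling and subadditivity, for any fixed $c>0$, condition \eqref{eq:cap} is equivalent to
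\begin{equation}\label{eq:cap2}
\P_m(H_{K_r}\le cr^\alpha)=o(\mu_\alpha(cr^\alpha)).
\end{equation}

Fix $\epsilon_0>0$ with $(1+\epsilon_0)^Q\le\frac{21}{20}$. Since $|B(y,r)|=r^Q|B(0,1)|$, we have
\begin{equation}\label{eq:Alip}
|A_r(y)-A_r(y')|\le\tfrac1{20}\quad\text{if }d(y,y')\le\epsilon_0r.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:carnot}]
\emph{Sufficiency.} Assume \eqref{eq:cap}. By Theorem~\ref{thm:sub}, only the upper bound in \eqref{eq:main} is needed. Fix $\epsilon\in(0,1)$ and put $r=\epsilon t^{1/\alpha}$. We have $Z_\tau\notin\Omega$, so either $Z_\tau\in K_r$ or $A_r(Z_\tau)<\frac34$. By \eqref{eq:cap2},
\[
|\Omega|-Q^{(\alpha)}_\Omega(t)\le\P_m(E)+o(\mu_\alpha(t)),\qquad
E=\{Z_0\in\Omega,\ \tau\le t,\ A_r(Z_\tau)<\tfrac34\}.
\]

Choose $N$ such that $\P_0(|Z_1|>\epsilon_0\epsilon N^{1/\alpha})\le\epsilon$ and $(4/5)^N\le\epsilon$. Let $\xi_1,\dots,\xi_N$ be independent uniform points of $B(0,r)$, independent of $Z$. Let $\tau'$ be the first multiple of $t/N$ with $\tau'\ge\tau$. Conditionally on $E$, the strong Markov property, scaling and \eqref{eq:Alip} show that $A_r(Z_{\tau'})<\frac45$ with probability at least $1-\epsilon$. In that case, some $Z_{\tau'}\xi_i$ lies outside $\Omega$ with probability at least $1-\epsilon$. By left invariance,
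\[
(1-\epsilon)^2\,\P_m(E)\le\E_0|\cA(0;\mathbf h)|,\qquad\mathbf h=(Z_{jt/N}\,\xi_i)_{1\le i,j\le N}.
\]

Put $\rho=r+\max_j|Z_{jt/N}|$ and fix $b\in(0,1)$. On $\{\rho\le b\}$, Proposition~\ref{prop:transl} gives
\[
|\cA(0;\mathbf h)|\le\int\Big(1\wedge\sup_{s\le t}\langle\nu,\bar Z_s\rangle\Big)d\sigma+r\pp+\varpi(b)\,(\rho\wedge1).
\]
By Lemma~\ref{lem:app}, the expectation of the integral is asymptotic to $\pp\,\mu_\alpha(t)$. By \eqref{eq:tail}, $\E_0[\rho\wedge1]\le C_N\mu_\alpha(t)$ and $\P_0(\rho>b)=O(t)$. On $\{\rho>b\}$ we use $|\cA(0;\mathbf h)|\le|\Omega|$. Finally, $r\le C\epsilon\mu_\alpha(t)$, where $C$ depends only on $\alpha$. Thus
\[
\limsup_{t\to0}\frac{|\Omega|-Q^{(\alpha)}_\Omega(t)}{\mu_\alpha(t)}\le\frac{\pp+C\epsilon\pp+C_N\varpi(b)}{(1-\epsilon)^2}.
\]
Let $b\to0$ and then $\epsilon\to0$.

\emph{Necessity.} Assume \eqref{eq:main}. Let $T=\inf\{s:d(Z_s,Z_0)>\epsilon_0r/2\}$. By right continuity and scaling, there is $c>0$, independent of $r$, such that $\P_0(T\le t)\le\frac12$ for $t=cr^\alpha$. Write $H=H_{K_r}$ and $I=\P_m(H\le t)<\infty$.

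The strong Markov property at $T$ and right invariance of the Haar measure give
\[
\P_m(T\le H\le t)\le\E_0\Big[\one_{\{T\le t\}}\int\P_{xZ_T}(H\le t)\,dx\Big]\le I/2.
\]
So $\P_m(H<T,\ H\le t)\ge I/2$. On this event, the path up to time $H$ stays within distance $\epsilon_0r$ of $Z_H\in K_r$. With conditional probability at least $\frac12$, it does so up to time $t$. By \eqref{eq:Alip},
\[
\P_m\big(H\le t,\ A_r(Z_s)\ge\tfrac23\text{ for all }s\le t\big)\ge I/4.
\]

Fix $N$. By \eqref{eq:small}, the part of the last event on which $Z_{jt/N}\notin\Omega$ for some $0\le j\le N$ has measure $o(r)$. On the remaining part, $Z$ is in $\Omega$ at all these times and yet $\tau\le t$. Therefore
\[
I/4\le|\Omega|-Q^{(\alpha)}_\Omega(t)-\E\,\Lambda(\{S_{jt/N}:0\le j\le N\})+o(r).
\]
By Theorem~\ref{thm:universal}(a) and Lemma~\ref{lem:app}, the expectation is at least $(\pp\,\beta_N-o(1))\mu_\alpha(t)$, where $\beta_N\to1$. With \eqref{eq:main}, this gives $\limsup_{r\to0}I/\mu_\alpha(t)\le4\pp(1-\beta_N)$. Letting $N\to\infty$ proves \eqref{eq:cap2}.
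\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
In all three cases $\pp>0$, because $\one_\Omega$ is not a.e. constant and $M$ is connected and supports a local Poincar\'e inequality. If $\pp=\infty$, the lower bound in Theorem~\ref{thm:sub} suffices. So assume $\pp<\infty$.

(1) Formula \eqref{eq:L} holds by \eqref{eq:LCarnot}. The heat kernel at time $s$ from $y$ is at least $c/|B(y,\sqrt s)|$ on $B(y,\sqrt s)$. Exterior density therefore gives $\P_y(X_s\notin\Omega)\ge c'>0$ for all $y\in\partial\Omega$ and small $s$. So $\partial\Omega\cap\{u_t\ge\theta\}$ is empty for $\theta$ close to $1$ and small $t$. Hence condition (iii) holds, and Theorem~\ref{thm:sub} applies.

(2) The same heat kernel lower bound holds for $s\le1$ by \cite{JLZ}. By \cite{BPP}, the heat kernel $p_t$ and the usual perimeter $|D\one_\Omega|(M)$ satisfy
\[
\lim_{t\to0}\frac1{\sqrt t}\iint p_t(x,y)|\one_\Omega(x)-\one_\Omega(y)|\,dm(x)\,dm(y)=\frac2{\sqrt\pi}|D\one_\Omega|(M).
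\]
By lower semicontinuity, $|D\one_\Omega|(M)\le\pp$. So Theorem~\ref{thm:universal}(a) shows that the two perimeters agree and that \eqref{eq:L} holds. We conclude as in (1).

(3) Let $\varrho$ be the signed Carnot--Carath\'eodory distance from $\partial\Omega$, positive in $\Omega$. It is $1$-Lipschitz, so by \cite{GN} it has the regularity required in Theorem~\ref{thm:universal}(c). Add $\epsilon^2$ times a Riemannian cometric to the sub-Riemannian one. This gives a Riemannian distance $d_\epsilon\le d$, so $\{|\varrho|<r\}\subset\{d_\epsilon(\cdot,\partial\Omega)<r\}$.

The Minkowski content of a compact Lipschitz hypersurface equals its area \cite[3.2.39]{Federer}. Apply this in small charts, where the metric and the density of $m$ are almost constant. It shows that the left side of \eqref{eq:Mink} is at most the perimeter of $\Omega$ for $(d_\epsilon,m)$. As $\epsilon\to0$, this boundary integral tends to the horizontal perimeter, which is at most $\pp$. Thus \eqref{eq:Mink} holds, and Theorem~\ref{thm:sub} applies. The proof of Theorem~\ref{thm:universal}(c) shows that \eqref{eq:Mink} is an equality, so $\pp$ is the horizontal perimeter.
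\end{proof}

\begin{remark}
Chen, Kao and Lien \cite{CKL1,CKL2} have shown that the Pansu balls are the only isoperimetric sets of the Heisenberg groups. Let $B$ be a Pansu ball, and let $\Omega$ be any open set of the same volume that is not a.e. equal to a translate of $B$. Their result, Theorem~\ref{thm:sub} and Corollary~\ref{cor:ex}(3) give $Q^{(\alpha)}_\Omega(t)<Q^{(\alpha)}_B(t)$ for each $1\le\alpha\le2$ and all sufficiently small $t$.
\end{remark}

\appendix
\section{Some estimates for subordinators}

Let $S$ be a subordinator, and put $Y_t=W_{S_t}$ and $\overline Y_t=\sup_{s\le t}Y_s$.

\begin{lemma}\label{lem:app}
For each $t_0>0$, as $t\to0$,
\[
\P(S_t>t_0)=O(t),\qquad\E[\overline Y_t;\ S_t\le t_0]=\mu_S(t)+O(t).
\]
If $\E e^{-\lambda S_t}=e^{-t\lambda^{\alpha/2}}$ with $1\le\alpha\le2$, then $\mu_S\sim\mu_\alpha$, and there are numbers $\beta_N\to1$ such that
\[
\E\Big[1\wedge\max_{0\le j\le N}Y_{jt/N}\Big]\sim\beta_N\,\mu_\alpha(t).
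\]
In this case the process $Z_t=X_{S_t}$ on a Carnot group satisfies
\begin{equation}\label{eq:tail}
\P_0(|Z_t|>s)\le Cts^{-\alpha}\qquad\text{for all }s,t>0.
\end{equation}
\end{lemma}

\begin{proof}
We have $\E[S_t\wedge t_0]\le C(1-\E e^{-S_t})=O(t)$, which gives the first bound. By Doob's inequality,
\[
\E[(\overline Y_t-1)_+;\ S_t\le t_0]\le\E\Big[\sup_{s\le S_t\wedge t_0}W_s^2\Big]\le8\,\E[S_t\wedge t_0]=O(t).
\]
Together with the first bound, this gives the second.

For $1<\alpha\le2$, the next two assertions follow from self-similarity and monotone convergence, with $\beta_N=\E[\max_jY_{j/N}]/\E[\overline Y_1]$. Right continuity of the paths gives $\beta_N\to1$. For $\alpha=1$, we have $\P(\overline Y_1>s)\sim\P(Y_1>s)\sim1/(\pi s)$ as $s\to\infty$ by \cite[Chapter~VIII, Proposition~4]{Bertoin}. Hence both $\E[1\wedge(Y_t)_+]$ and $\E[1\wedge\overline Y_t]$ are asymptotic to $\mu_1(t)$, and we may take $\beta_N=1$.

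Finally, $|Z_t|$ has the law of $\sqrt{S_t}\,|X_1|$, and $\P(S_t>v)\le C(1-\E e^{-S_t/v})\le Ctv^{-\alpha/2}$. Since $\E_0|X_1|^\alpha<\infty$, this proves \eqref{eq:tail}.
\end{proof}

\end{document}
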